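\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\pol}{^{\triangleright}}
\newcommand{\bip}{^{\triangleright\triangleleft}}
\newcommand{\Lie}{\mathfrak L}

\title{On the uniform structure of nuclear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{43A35, 22A05, 22E65, 46A11, 46B80, 54E15}
\keywords{Nuclear group, uniform embedding, uniform homeomorphism,
positive definite, unitarily representable, Hilbert's fifth problem}

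\begin{document}
\begin{abstract}
An Abelian topological group is shown to be nuclear as soon as one
neighbourhood of its identity embeds uniformly in a nuclear group.
Nuclear groups also turn out to be exactly the Abelian groups that
carry Fourier transforms of tight measures with arbitrarily small
supports.

Two rigidity theorems follow. A group with small invariant
neighbourhoods that is uniformly homeomorphic to a connected nuclear
Polish group is topologically isomorphic to it. An Abelian group that
is locally uniformly homeomorphic to a nuclear Fr\'echet space is a
Lie group. The latter solves the commutative case of Enflo's uniform
version of Hilbert's fifth problem for these spaces.
\end{abstract}
\maketitle

\section{Introduction}

How much Harmonic Analysis can be read off the uniform structure of a
topological group? The model answer concerns unitary
representability. By a theorem of Galindo \cite[Theorem 2.3]{gal},
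which builds on \cite{amm} and \cite{megr}, an Abelian group is
topologically isomorphic to a group of unitary operators if and only
if it embeds uniformly in a power of $\ell_2$. Unitary
representability is, however, a weak property. It need not provide a
single nontrivial character, as $L_0[0,1]$ shows, and $\ell_2$ has
quotients by discrete subgroups with no nontrivial unitary
representation \cite{exotic}.

Much more of the classical theory survives in Banaszczyk's class of
\emph{nuclear groups} \cite{bana}. It contains the locally compact
Abelian groups and the nuclear locally convex spaces, and it is stable
under products, subgroups and Hausdorff quotients. Bochner's theorem
holds in it, and so does Pontryagin duality for its complete
metrizable members. Its definition refers to convex sets in auxiliary
vector spaces and to homomorphisms defined on subgroups of those
spaces, and none of this can be transported by a nonlinear map. We
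show nevertheless that the uniform structure detects nuclearity and
that, in the connected Polish case, it determines the whole group.

Two rigidity theorems of this kind were known. Mankiewicz and
Vil\'{\i}movsk\'y \cite{mv} proved that a locally convex space
uniformly homeomorphic to a Fr\'echet--Montel space is isomorphic to
it, see also \cite{hein}. Scheinberg \cite{sch} proved that
homeomorphic connected locally compact Abelian groups are isomorphic.
In both, the second object is known beforehand to have enough
functionals or characters. Enflo's version of Hilbert's fifth problem
\cite{enflo}, \cite[Chapter 17]{bl} drops that knowledge. It asks what
can be said of a group with uniformly continuous operations that is
uniformly homeomorphic, globally or locally, to a Banach space.
Enflo's positive results need further hypotheses on the group, and
Doucha \cite{dou} has shown that such a group may be noncommutative
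even in the global case. We find that nuclear spaces behave quite
differently.

Our results are the following. In Section \ref{s:char} we prove that
\emph{an Abelian group is nuclear if some neighbourhood of zero embeds
uniformly in a nuclear group}, and we give three intrinsic
descriptions of nuclearity (Theorem \ref{char}). In Section
\ref{s:lie} we deduce that \emph{an Abelian group locally uniformly
homeomorphic to a nuclear Fr\'echet space is a Lie group} (Theorem
\ref{fifth}). Nothing is assumed about small subgroups, roots or
characters. In Section \ref{s:rig} we prove that \emph{a SIN group
uniformly homeomorphic to a connected, complete, metrizable nuclear
group is topologically isomorphic to it} (Theorem \ref{rigid}). Here
commutativity is part of the conclusion. Section \ref{s:lim} discusses
the hypotheses.

The usual way to make a uniform embedding invariant is to average it
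over the group, as in \cite{amm,gal}. This cannot be done with a map
defined only near zero. Section \ref{s:meas} replaces averaging by an
iteration that never leaves the given neighbourhood.

The following conventions are in force throughout. Groups are
Hausdorff and, unless the contrary is indicated, Abelian. A
\emph{neighbourhood} in a group is a symmetric neighbourhood of the
identity, and $nU=U+\dots+U$ ($n$ terms). A possibly noncommutative
group is \emph{SIN} if it has a base of conjugation-invariant
neighbourhoods, that is, if its left and right uniformities agree.

We write $\T=\R/\Z$ and $e(t)=e^{2\pi it}$. The representative of
$t\in\T$ in $(-\frac12,\frac12]$ is $\langle t\rangle$, and
$|t|=|\langle t\rangle|$. If $|kt|\le\frac14$ for $k=1,\dots,n$, then
$|t|\le\frac1{4n}$; we use this without comment. The group of
continuous characters $G\to\T$ is $\widehat G$. For a neighbourhood
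$U$ we put
\[
U\pol=\{\chi\in\widehat G:|\chi(u)|\le\tfrac14\ \ \forall u\in U\},\qquad
U\bip=\{g\in G:|\chi(g)|\le\tfrac14\ \ \forall\chi\in U\pol\}.
\]
The \emph{polar} $U\pol$ is equicontinuous, and it is closed in the
compact group $\operatorname{Hom}(G,\T)$ of all homomorphisms. The
group $G$ is \emph{locally quasi-convex} if the sets $U\bip$ form a
base at zero. For $u\in U$ we define a real function
$a_u\in C(U\pol)$ by $a_u(\chi)=\langle\chi(u)\rangle$.

\section{Almost invariant measures on Abelian groups}\label{s:meas}

We say that a uniform space $X$ has \emph{property} (A) if for every
entourage $D$ and every $\eps>0$ there is an entourage $D'$ such that
each finite $S\subset X$ carries a family $(P_x)_{x\in S}$ of
probability densities, on some measure space, with
\[
P_xP_y=0\ \text{ if }(x,y)\notin D,\qquad
\|P_x-P_y\|_1\le\eps\ \text{ if }(x,y)\in D'.
\]
If $X$ has (A), so does every space that embeds uniformly in $X$. This
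is a small-scale analogue of Yu's property A \cite{yu}, and a weak
form of the existence of $\ell_1$-continuous partitions of unity
studied by Zahradn\'{\i}k \cite{zah}. We want to turn such families
into translates of a single measure. For families defined on a whole
amenable group this is done by averaging, as in \cite{now}.

By a \emph{probability} on a set we mean a finitely supported
nonnegative function with sum $1$. For a finitely supported $p\ge0$ on
an Abelian group, put
\[
\omega(p,v)=\sum_x\min\{p(x),p(x+v)\}.
\]
As a function of $p$ this is positively homogeneous, superadditive and
invariant under translations. It does not decrease when $p$ and $v$
are pushed forward by a homomorphism. If $p$ is a probability, then
$\omega(p,v)=1-\frac12\|p*\delta_v-p\|_1$.

The first lemma says that convolution increases $\omega$, however
small it was. The decomposition in its proof is the one behind the
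Mineka coupling \cite{min}.

\begin{lemma}\label{conv}
If $p$ is a probability and $\omega(p,v)\ge\theta\ge0$, then
\[
\omega(p^{*n},v)\ge1-(1+n\theta/2)^{-1/2}.
\]
\end{lemma}
\begin{proof}
Choose $r$ of total mass $\theta$ with
$0\le r(x)\le\min\{p(x),p(x+v)\}$, and let
$\beta=(\delta_0+\delta_v)/2$. Both $r$ and $r*\delta_v$ are dominated
by $p$, so $p=r*\beta+s$ with $s\ge0$ of mass $1-\theta$. Expanding
$p^{*n}$ gives
\[
\omega(p^{*n},v)\ge\sum_{k=0}^n b_k\,\omega(\beta^{*k},v),\qquad
b_k=\binom nk\theta^k(1-\theta)^{n-k}.
\]
Binomial coefficients are unimodal, whence
\[
\omega(\beta^{*k},v)\ge1-2^{-k}\max_j\binom kj\ge1-(k+1)^{-1/2}.
\]
The lemma now follows from the Cauchy--Schwarz inequality and
\[
\sum_k\frac{b_k}{k+1}=\int_0^1(1-\theta t)^n\,dt
\le\int_0^1\frac{dt}{(1+n\theta t/2)^2}=\frac1{1+n\theta/2}.\qedhere
\]
\end{proof}

Let $U,F,S$ be subsets of an Abelian group. A
\emph{$(U,F,\eps)$-family} on $S$ is a family $(P_x)_{x\in S}$ of
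probability densities with $P_xP_y=0$ when $x-y\notin U$, and
$\|P_x-P_y\|_1\le\eps$ when $y-x\in F$. Such a family lets us shrink
the support of a probability at a small \emph{relative} cost.

\begin{lemma}\label{cut}
Let $q$ be a probability whose support $S$ carries a
$(U,F,\eps)$-family. There is a probability $p$ on $U$ with
$\omega(p,v)\ge(1-\eps/2)\,\omega(q,v)$ for all $v\in F$.
\end{lemma}
\begin{proof}
Let $\mu$ be the underlying measure. We may assume that the relations
$P_xP_y=0$ hold everywhere and that $\sum_xP_x>0$ everywhere. Order
$S$, and let $c(t)$ be the first $x\in S$ with $P_x(t)>0$. Put
$q_t(x)=q(x)P_x(t)$ for $x\in S$, $q_t=0$ off $S$, and
\[
p(u)=\int q_t(c(t)+u)\,d\mu(t).
\]
Then $p$ is a probability on $U\cap(S-S)$. For $v\in F$,
\begin{align*}
\omega(p,v)&\ge\int\omega(q_t,v)\,d\mu(t)\\
&\ge\sum_{x,\,x+v\in S}\min\{q(x),q(x+v)\}\int\min\{P_x,P_{x+v}\}\,d\mu,
\end{align*}
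and each of the last integrals is at least $1-\eps/2$.
\end{proof}

\begin{proposition}\label{boot}
For each $0<\eps<1$ there is an integer $n=n(\eps)$ with the following
property. Let $U$ be a subset of an Abelian group with $0\in U$, and
let $F\subset U$ be finite. If every finite subset of $nU$ carries a
$(U,F,\eps)$-family, then there is a probability $p$ on $U$ with
$\|p*\delta_v-p\|_1\le2\eps$ for all $v\in F$.
\end{proposition}
\begin{proof}
Put $h(t)=(1-\eps/2)\bigl(1-(1+nt/2)^{-1/2}\bigr)$, with $n$ so large
that $h(1-\eps)>1-\eps$. Since $h$ is concave and $h(0)=0$, we have
$h(t)>t$ for $0<t\le1-\eps$.

Assume $F\ne\emptyset$, and let $\theta$ be the supremum of
$\min_{v\in F}\omega(p,v)$ over all probabilities $p$ on $U$. The
uniform probability on $F\cup\{0\}$ shows that $\theta>0$. Applying
Lemma \ref{conv} to $p$ and then Lemma \ref{cut} to $q=p^{*n}$, we get
$\theta\ge h(\theta)$. Hence $\theta>1-\eps$.
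\end{proof}

\section{A uniform characterization of nuclear groups}\label{s:char}

For symmetric convex subsets $X,Y$ of a real vector space $E$, the
Kolmogorov diameter $d_k(X,Y)$ is the infimum of those $t>0$ for which
$X\subset tY+L$ for some subspace $L$ of dimension less than $k$. A
group $G$ is \emph{nuclear} \cite[7.1]{bana} if for every
neighbourhood $U$, every $c>0$ and every integer $m\ge1$ there are such
$E,X,Y$, a subgroup $K$ of $E$ and a homomorphism
$\varphi\colon K\to G$ for which $0$ is interior to $\varphi(K\cap X)$
and
\begin{equation}\label{def}
d_k(X,Y)\le ck^{-m}\quad(k\ge1),\qquad\varphi(K\cap Y)\subset U.
\end{equation}
A topological vector space is a nuclear group if and only if it is a
nuclear locally convex space \cite[7.4 and 8.9]{bana}.

We call a complex Radon measure $\lambda$ on
$\operatorname{Hom}(G,\T)$ \emph{tight} if
$\sup_V|\lambda|(V\pol)=\|\lambda\|$. Its Fourier transform is
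$\widehat\lambda(g)=\int e(\chi(g))\,d\lambda(\chi)$.

\begin{theorem}\label{char}
For an Abelian topological group $G$, these conditions are equivalent:
\begin{enumerate}
\item $G$ is nuclear.
\item Some neighbourhood in $G$ embeds uniformly in a nuclear group.
\item Some neighbourhood in $G$ has property {\rm(A)}.
\item For every neighbourhood $U$ and every $\eps>0$ there is a
neighbourhood $V$ such that, for each finite $F\subset V$, some
probability $p$ on $U$ satisfies $\|p*\delta_v-p\|_1\le\eps$ for all
$v\in F$.
\item For every neighbourhood $U$ there is a tight measure $\lambda$
with $\widehat\lambda(0)=1$ and $\widehat\lambda=0$ outside $U$.
\end{enumerate}
In {\rm(5)}, $\widehat\lambda$ can be taken real and positive definite.
\end{theorem}
\begin{proof}
We prove $(1)\Rightarrow(4)$ first, and then go round the cycle. That
(1) implies (2) is trivial.

$(1)\Rightarrow(4)$. Let $0<\eps<1$, and take $E,X,Y,K,\varphi$ as in
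\eqref{def} with $m=3$ and $c=\eps/512$. For $j\ge0$ there is a
subspace $L_j$ of dimension less than $2^j$ with
$X\subset2c8^{-j}Y+L_j$. In particular $L_0=0$ and $X\subset Y$, so we
may take the $L_j$ inside the span of $Y$. We compute in the normed
space obtained from that span by factoring out the kernel of the gauge
of $Y$.

Let $F\subset K\cap X$ be finite, and fix $J$ with $2^J\ge|F|$. For
$v\in F$ choose $l_j(v)\in L_j$ with $\|v-l_j(v)\|\le2c8^{-j}$. Then
$v=v_0+\dots+v_J$, where $v_j=l_{j+1}(v)-l_j(v)$ for $j<J$ and
$v_J=v-l_J(v)$. We have $\|v_j\|\le4c8^{-j}$, and
$M_j=\operatorname{span}\{v_j:v\in F\}$ has dimension at most
$2^{j+2}$. Let $Q_j$ be normalized Lebesgue measure on the ball of
radius $r_j=2^{-j-3}$ in $M_j$. This ball and its translate by $v_j$
both contain the ball of radius $r_j-\|v_j\|$, so
\[
\|Q_j*\delta_{v_j}-Q_j\|\le2(\dim M_j)\|v_j\|/r_j\le256\,c\,2^{-j}.
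\]
Thus $Q=Q_0*\dots*Q_J$ lives on the ball of radius $\frac14$, and
$\|Q*\delta_v-Q\|\le\eps$ for $v\in F$. If $S$ is a finite subset of
the group generated by $K\cap Y$, the densities of the measures
$Q*\delta_x$, $x\in S$, with respect to their sum form a
$(K\cap Y,F,\eps)$-family. Proposition \ref{boot} gives a probability
$p$ on $K\cap Y$ with $\|p*\delta_v-p\|_1\le2\eps$ for $v\in F$.
Pushing it forward by $\varphi$ proves (4), with $2\eps$ in place of
$\eps$ and $V=\varphi(K\cap X)$.

$(2)\Rightarrow(3)$. It suffices to see that a group satisfying (4)
has property (A). Given $U$, $\eps$, the corresponding $V$ and a finite
set $S$, take $p$ for $F=(S-S)\cap V$. Then $P_x=p*\delta_x$ is a
$(2U,V,\eps)$-family on $S$.

$(3)\Rightarrow(4)$. Let $N$ be a neighbourhood with property (A).
Given $U$ and $0<\eps<1$, shrink $U$ so that $n(\eps)U\subset N$. There
is a neighbourhood $V\subset U$ such that every finite subset of $N$
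carries a $(U,V,\eps)$-family. Apply Proposition \ref{boot}.

$(4)\Rightarrow(5)$. Choose neighbourhoods $U_j$ with
$2(U_1+\dots+U_k)\subset U$ for all $k$, and let $V_j$ correspond in
(4) to $U_j$ and $1/j$. For a nonempty finite $F\subset G$ let
$p_F=p_1*\dots*p_{|F|}$, where $p_j$ is a probability on $U_j$ with
$\|p_j*\delta_v-p_j\|_1\le1/j$ for $v\in F\cap V_j$. The function
\[
\phi_F(g)=\sum_x\sqrt{p_F(x)p_F(x+g)}\ \ge\ \omega(p_F,g)
\]
is positive definite, equals $1$ at $0$ and vanishes outside $U$. It is
at least $1-1/j$ on $F\cap V_j$ when $j\le|F|$. Let $\phi$ be a
pointwise cluster point of the net $(\phi_F)$. (We may assume $G$
infinite, since (5) is obvious for finite groups.) Then $\phi$ is real,
positive definite and zero outside $U$, with $\phi(0)=1$ and
$\phi\ge1-1/j$ on $V_j$. By Bochner's theorem for discrete groups,
$\phi=\widehat\lambda$ for a Radon probability measure $\lambda$ on
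$\operatorname{Hom}(G,\T)$.

Tightness follows by an argument of Minlos type. Given $\delta>0$,
choose $W$ with $\phi\ge1-\delta$ on $2W$, and let $V$ correspond in
(4) to $W$ and $\eps=1$. Let $F\subset V$ be finite, take the
corresponding $p$, and put $\widehat p(\chi)=\sum_xp(x)e(\chi(x))$.
Then
\[
\int|\widehat p\,|^2\,d\lambda=\sum_{x,y}p(x)p(y)\phi(x-y)\ge1-\delta.
\]
Also $|1-e(\chi(v))|\,|\widehat p(\chi)|\le1$ for $v\in F$. So
$|\widehat p\,|^2\le\frac12$ on the open set
$\{\chi:\max_{v\in F}|\chi(v)|>\frac14\}$, which therefore has measure
at most $2\delta$. These sets form a directed family whose union is
the complement of $V\pol$. Since $\lambda$ is Radon,
$\lambda(V\pol)\ge1-2\delta$.

$(5)\Rightarrow(1)$. We first check that $G$ is locally quasi-convex.
Given $U$, take $\lambda$ as in (5), then $V$ with
$|\lambda|(V\pol)\ge\|\lambda\|-\frac18$, an integer
$n>\pi\|\lambda\|$, and $W$ with $nW\subset V$. Let $g\in W\bip$. For
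$\chi\in V\pol$ we have $\chi,2\chi,\dots,n\chi\in W\pol$, so
$|\chi(g)|\le\frac1{4n}$. Hence
$|\widehat\lambda(g)-1|\le\frac12+\frac14$, which forces $g\in U$.

Let $B_V$ be the closed span of $\{a_v:v\in V\}$ in $C(V\pol)$. For
$V\subset W$, restriction maps $B_V$ into $B_W$. We claim that for
every $W$ there are $V\subset W$ and a probability measure $\sigma$
with
\begin{equation}\label{summing}
\sup_{\chi\in W\pol}|f(\chi)|\le16\int_{V\pol}|f|\,d\sigma
\qquad(f\in B_V).
\end{equation}

By a classical lemma of Wiener, there are $\eta>0$ and numbers $h_k$
with $\sum_{k\in\Z}|h_k|\le\frac12$ and
$e(t)-1=\sum_kh_ke(kt)$ for $|t|\le\eta$. (Multiply $e(t)-1$ by a
smooth cut-off at scale $\eta$. The product and its derivative have
$L_2$-norm $O(\sqrt\eta)$.) Choose $U$ so that $|\chi|\le\eta$ on $U$
for all $\chi\in W\pol$, and take $\lambda$ as in (5). Comparing
Fourier transforms, we find
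\[
\lambda*\delta_\chi-\lambda=\sum_kh_k\,\lambda*\delta_{k\chi}
\qquad(\chi\in W\pol).
\]
Thus $\sigma=|\lambda|/\|\lambda\|$ satisfies
$\|\sigma*\delta_\chi-\sigma\|\le\frac12$, and so
$\sigma(A-\chi)\ge\sigma(A)-\frac14$ for every Borel set $A$.

Choose $V\subset W$ with $\sigma(V\pol)\ge\frac78$. Let $f\in B_V$,
let $I$ be the integral in \eqref{summing}, and put
$A=\{\psi\in V\pol:|f(\psi)|\le8I\}$. Then $\sigma(A)\ge\frac34$, so
for each $\chi\in W\pol$ there is $\psi\in A$ with $\psi+\chi\in A$.
For $v\in V$, the number $a_v(\psi+\chi)-a_v(\psi)-a_v(\chi)$ is an
integer of modulus at most $\frac34$, hence zero. Therefore
$|f(\chi)|=|f(\psi+\chi)-f(\psi)|\le16I$, as claimed.

Now let $U,c,m$ be given, and put $r=2m+1$. Choose $W_0$ with
$W_0\bip\subset U$, and apply the claim repeatedly to get
$W_0\supset W_1\supset\dots\supset W_r$ and measures
$\sigma_1,\dots,\sigma_r$. Let $H_i$ be the closure of $B_{W_i}$ in
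$L_2(W_i\pol,\sigma_i)$. The natural map
$\alpha_i\colon B_{W_i}\to H_i$ is a $2$-summing contraction. By
\eqref{summing}, the restriction $B_{W_i}\to B_{W_{i-1}}$ factors as
$\beta_i\alpha_i$ with $\|\beta_i\|\le16$. The restriction
$B_{W_r}\to B_{W_0}$ is then
\begin{equation}\label{factor}
\beta_1S\alpha_r,\qquad\text{where }\
S=(\alpha_1\beta_2)\cdots(\alpha_{r-1}\beta_r).
\end{equation}
A $2$-summing operator between Hilbert spaces is Hilbert--Schmidt
\cite[Theorem 4.10]{djt}. So $S$ is a product of $2m$ Hilbert--Schmidt
operators, and its singular values satisfy $s_k(S)\le Ck^{-m}$ for
some $C$.

Take an integer $n>16C/c$ and a neighbourhood $V$ with
$nV\subset W_r$, so that $\|a_v\|\le\frac1{4n}$ in $B_{W_r}$ for
$v\in V$. Let $E$ be a vector space with basis $(b_v)_{v\in V}$, let
$K$ be the subgroup generated by this basis, and set $\varphi(b_v)=v$.
Define a linear map $T\colon E\to H_1$ by $Tb_v=S\alpha_ra_v$, and put
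\[
X=\operatorname{conv}\{\pm b_v:v\in V\},\qquad
Y=\{x\in E:\|Tx\|\le\tfrac1{64}\}.
\]
Clearly $V\subset\varphi(K\cap X)$. If $x\in K\cap Y$ and
$\chi\in W_0\pol$, then $\chi(\varphi(x))$ is the class of
$(\beta_1Tx)(\chi)$, a number of modulus at most $\frac14$. Hence
$\varphi(K\cap Y)\subset U$. Finally, the bounded set $T(X)$ lies
within $s_k(S)/(4n)$ of a subspace of dimension less than $k$. We
project that subspace orthogonally into $\overline{T(E)}$, move it
into $T(E)$ by an arbitrarily small perturbation, and lift it to $E$.
This gives $d_k(X,Y)\le16s_k(S)/n\le ck^{-m}$.
\end{proof}

The operator in \eqref{factor} is compact. We record this for later
use, together with local quasi-convexity, which is \cite[8.5]{bana}.

\begin{corollary}\label{compact}
A nuclear group is locally quasi-convex, and each neighbourhood $W$
contains a neighbourhood $V$ such that $\{a_v:v\in V\}$ is totally
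bounded in $C(W\pol)$.
\end{corollary}

\begin{corollary}\label{ur}
If a neighbourhood in an Abelian group $G$ embeds uniformly in a
nuclear locally convex space, then every Hausdorff quotient of a
subgroup of $G$ is unitarily representable and has enough continuous
characters to separate points.
\end{corollary}
\begin{proof}
Such a quotient is nuclear by Theorem \ref{char} and
\cite[7.5]{bana}, and so it is locally quasi-convex. The positive
definite functions in (5) satisfy the criterion for unitary
representability in \cite[Lemma 2.1]{gal}.
\end{proof}

\begin{remark}
A space whose uniform covers admit subordinate $\ell_1$-continuous
partitions of unity has property (A). Zahradn\'{\i}k \cite{zah} proved
that no infinite-dimensional normed space is of this kind. By Theorem
\ref{char}, every Abelian group of this kind is nuclear.
\end{remark}

\section{Groups modelled on nuclear Fr\'echet spaces}\label{s:lie}

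Complete metrizable nuclear groups satisfy Pontryagin duality, and the
dual of a metrizable group is a $k$-space in which every compact set
lies in a polar. We use these facts in the following form.

\begin{theorem}[{Banaszczyk \cite{bana}, Au{\ss}enhofer
\cite[Theorem 20.40]{aus}, Chasco \cite{cha}}]\label{dual}
Let $G$ be a complete metrizable nuclear group. A homomorphism
$\widehat G\to\T$ that is continuous on every polar is the evaluation
at a unique point of $G$.
\end{theorem}

For such a group $G$, let $\Lie(G)$ be the space of homomorphisms
$\widehat G\to\R$ that are continuous on every polar. It is a
Fr\'echet space under uniform convergence on polars. Reduction modulo
$1$ and Theorem \ref{dual} give a homomorphism
$\exp\colon\Lie(G)\to G$, which is continuous by local
quasi-convexity. Its kernel consists of integer-valued functions, so it
is totally disconnected.

\begin{lemma}\label{lift}
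Let $G$ be as above, let $Y$ be a connected space, and let
$\gamma\colon Y\to G$ be continuous with $\gamma(y_0)=0$. Suppose that
each $\chi\circ\gamma$, $\chi\in\widehat G$, lifts to a continuous
$\ell_\chi\colon Y\to\R$ with $\ell_\chi(y_0)=0$, and that
$\{\ell_\chi:\chi\in U\pol\}$ is equicontinuous for every $U$. Then
$\gamma=\exp\circ\,\ell$ for a continuous $\ell\colon Y\to\Lie(G)$
with $\ell(y_0)=0$. The hypothesis holds whenever $Y$ is simply
connected and locally path connected.
\end{lemma}
\begin{proof}
Put $\ell(y)(\chi)=\ell_\chi(y)$. This is additive in $\chi$ because
lifts are unique. Fix $U$ and $y$. For $y'$ near $y$ we have
$\gamma(y')-\gamma(y)\in U$ and, by equicontinuity,
\begin{equation}\label{local}
\ell_\chi(y')-\ell_\chi(y)=a_{\gamma(y')-\gamma(y)}(\chi)
\qquad(\chi\in U\pol).
\end{equation}
So the set of $y$ for which $\ell(y)$ is continuous on $U\pol$ is open
and closed, and it contains $y_0$. Thus $\ell$ takes values in
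$\Lie(G)$, and its continuity is the assumed equicontinuity.

If $Y$ is simply connected and locally path connected, the lifts
exist. Equation \eqref{local} then holds on every connected open set
$O\ni y$ with $\gamma(O)-\gamma(y)\subset U$, since both sides are
continuous lifts that vanish at $y$. Equicontinuity follows.
\end{proof}

\begin{theorem}\label{fifth}
Let $G$ be an Abelian topological group with a nonempty open subset
that is uniformly homeomorphic to an open subset of a nuclear
Fr\'echet space. Then $G\cong(E/\Gamma)\times D$, where $E$ is a
nuclear Fr\'echet space, $\Gamma$ is a discrete subgroup of $E$ and
$D$ is a discrete group. In particular, $G$ is a Lie group modelled on
$E$.
\end{theorem}
\begin{proof}
By Theorem \ref{char}, $G$ is nuclear. It is first countable and has a
complete subset with nonempty interior, so it is metrizable and
complete. Put $E=\Lie(G)$ and $\Gamma=\ker\exp$.

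Choose an open set $O\ni0$ homeomorphic to a convex open subset of a
Fr\'echet space. Lemma \ref{lift} gives a continuous section
$\ell\colon O\to E$ of $\exp$. The map $(g,\xi)\mapsto\ell(g)+\xi$ is
a homeomorphism of $O\times\Gamma$ onto the open set $\exp^{-1}(O)$.
Hence $\Gamma$ is locally connected and, being totally disconnected,
discrete. Therefore $\ell(O)$ is open and $\exp$ is a local
isomorphism. It follows from Theorem \ref{char} that $E$ is nuclear.
The open subgroup $\exp E\cong E/\Gamma$ is divisible, so it has an
algebraic complement $D$, which is discrete.
\end{proof}

\section{Uniform classification of connected nuclear groups}\label{s:rig}

Throughout this section $G$ is a connected, complete, metrizable
nuclear group. We shall average a uniform homeomorphism to obtain a
homomorphism. An arbitrary invariant mean may give a degenerate
result, so we choose the mean by differentiating the homeomorphism at
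infinity. Rescaling and differentiating is the standard method for
linear spaces \cite{mv,hein,bl}. Our first task is to attach a linear
space to $G$.

Every neighbourhood $U$ generates $G$. Let $|g|_U$ be the least
$n\ge0$ with $g\in nU$. Let $G'$ be the space of continuous
homomorphisms $G\to\R$, let $\pi(g)$ be evaluation at $g$ on $G'$, and
put $U^\circ=\{\xi\in G':|\xi|\le1\text{ on }U\}$. We denote by $E_G$
the Fr\'echet space obtained by completing the real span of $\pi(G)$
under the seminorms
\[
\|z\|_U=\sup_{\xi\in U^\circ}|z(\xi)|.
\]
Note that $\|\pi g\|_U\le|g|_U$. The dual of $E_G$ is $G'$. By the
Hahn--Banach theorem, the unit ball of $\|\cdot\|_U$ is the closed
convex hull of $\pi(U)$, and every continuous homomorphism from $G$ to
a Fr\'echet space is $\pi$ followed by a continuous linear map.

\begin{lemma}\label{word}
For every neighbourhood $U$ there is a neighbourhood $V$ such that:
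\begin{enumerate}
\item[(a)] each $nV$ is covered by finitely many translates of $U$;
\item[(b)] $\sup_{g\in nV}\bigl(|g|_U-\|\pi g\|_U\bigr)=o(n)$;
\item[(c)] the unit ball of $\|\cdot\|_V$ is totally bounded for
$\|\cdot\|_U$.
\end{enumerate}
In particular $G$ and $E_G$ are separable, and bounded subsets of
$E_G$ are relatively compact.
\end{lemma}
\begin{proof}
Take $W$ with $W\bip\subset U$, and $V\subset W$ as in Corollary
\ref{compact}. For each $k$ there is a finite $F\subset V$ such that
every $v\in V$ has some $v'\in F$ with $|\chi(v-v')|\le\frac1{4k}$ on
$W\pol$. A sum of at most $k$ such differences lies in $U$. Hence
\begin{equation}\label{net}
nV\subset nF+\lceil n/k\rceil U\qquad(n\ge1).
\end{equation}
Taking $k=n$ gives (a).

For (b), put $\Delta(g)=|g|_U-\|\pi g\|_U$, so that
$|\Delta(g)-\Delta(g')|\le2|g-g'|_U$. The function
$\rho(g)=\lim_j|jg|_U/j$ extends to a seminorm on
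$G\otimes\mathbb Q$. Given $g$, the Hahn--Banach theorem provides a
homomorphism $\xi\colon G\to\R$ with $|\xi|\le\rho$ and
$\xi(g)=\rho(g)$. It is bounded by $1$ on $U$, so $\xi\in U^\circ$.
Thus $\rho(g)=\|\pi g\|_U$, that is, $\Delta(jg)=o(j)$.

Fix $k$, $F$ and an integer $l\ge1$, and let $j=\lceil n/l\rceil$.
Dividing coefficients by $j$, we write each element of $nF$ as $jg+r$,
where $|r|_U\le j|F|$ and $g$ lies in a finite set that depends only
on $F$ and $l$. With \eqref{net} this gives
\[
\limsup_n\ \frac1n\sup_{nV}\Delta\le\frac{2|F|}l+\frac2k.
\]
Let $l\to\infty$ and then $k\to\infty$.

If $\xi\in U^\circ$, the class $\chi$ of $\xi/4$ belongs to $W\pol$,
and $a_v(\chi)=\xi(v)/4$ for $v\in V$. So $\pi(V)$ is totally bounded
for $\|\cdot\|_U$, and the same is true of its closed convex hull.
This is (c).
\end{proof}

We next describe the averaging. It is a version of the Bohr--van
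Kampen decomposition of circle-valued maps, which also underlies
\cite{sch}. Let $M$ be a translation invariant mean on
$\ell_\infty(G)$.

\begin{lemma}\label{mean}
To each uniformly continuous $u\colon G\to\T$ one can assign
$u_M\in\widehat G$, additively in $u$, and $w_u\colon G\to\R$ with
$w_u(0)=0$, so that:
\begin{enumerate}
\item[(a)] $u\equiv u(0)+u_M+w_u\pmod1$;
\item[(b)] $u_M(g)\equiv Mc\pmod1$ for every bounded continuous real
lift $c$ of $x\mapsto u(x+g)-u(x)$;
\item[(c)] if $\sup_x|u(x+v)-u(x)|\le\delta\le\frac14$, then
$\sup_x|w_u(x+v)-w_u(x)|\le2\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call $c$ as in (b) a $g$-lift. If $v$ is as in (c), then
$c_v(x)=\langle u(x+v)-u(x)\rangle$ is a $v$-lift. If $c$ is a $g$-lift
and $c'$ is a $g'$-lift, then $c(x)+c'(x+g)$ is a $(g+g')$-lift. As $G$
is connected, every $g$ has a $g$-lift $c$, unique up to an integer
constant. Define $u_M(g)$ by (b), and put $w_u(g)=c(0)-Mc$. Then (a)
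holds, and $u_M$ is a homomorphism because $M$ is invariant. For $v$
as in (c) we have $|u_M(v)|\le\delta$ and
$w_u(x+v)-w_u(x)=c_v(x)-Mc_v$.
\end{proof}

In the next three statements, $H$ is another connected, complete,
metrizable nuclear group.

\begin{lemma}\label{hom}
For each uniformly continuous $f\colon G\to H$ there is a continuous
homomorphism $f_M\colon G\to H$ with
$\chi\circ f_M=(\chi\circ f)_M$ for all $\chi\in\widehat H$. Moreover,
\begin{equation}\label{real}
\xi(f_Mg)=M_x\,\xi\bigl(f(x+g)-f(x)\bigr)\qquad(\xi\in H',\ g\in G).
\end{equation}
\end{lemma}
\begin{proof}
Given a neighbourhood $W$ in $H$, choose $W_1\subset W$ by Corollary
\ref{compact}, and then $V$ such that $f(x+v)-f(x)\in W_1$ for all
$x\in G$ and $v\in V$. For $v\in V$ and $\chi\in W\pol$,
\[
(\chi\circ f)_M(v)\equiv M_x\,a_{f(x+v)-f(x)}(\chi)\pmod1.
\]
The right side is at most $\frac14$ in modulus. It is continuous on
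$W\pol$, being a mean of an equicontinuous family. Since $V$ generates
$G$, the homomorphism $\chi\mapsto(\chi\circ f)_M(g)$ is continuous on
$W\pol$ for every $g$. Theorem \ref{dual} now defines $f_M(g)$, and
$f_M(V)\subset W\bip$ gives continuity. By Lemma \ref{mean}(b),
\eqref{real} holds modulo $1$. Applying this to all real multiples of
$\xi$ gives equality.
\end{proof}

\begin{proposition}\label{cone}
If $f\colon G\to H$ is a uniform homeomorphism, there are an invariant
mean $M$ and a linear topological isomorphism $D\colon E_G\to E_H$
with $\pi f_M=D\pi$.
\end{proposition}
\begin{proof}
Fix a free ultrafilter $\mathcal U$ on $\mathbb N$. Call a sequence
$(g_n)$ in $G$ \emph{admissible} if $|g_n|_U=O(n)$ for every $U$. By
Lemma \ref{word}, the limit $[g_n]=\lim_{\mathcal U}\pi(g_n)/n$ then
exists in $E_G$, and for two admissible sequences
\begin{equation}\label{dist}
\bigl\|[g_n]-[g_n']\bigr\|_U=\lim_{\mathcal U}|g_n-g_n'|_U/n.
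\end{equation}

Every $z\in E_G$ has the form $[g_n]$. To see this, take a base of
neighbourhoods $U_1\supset U_2\supset\cdots$ and write
$z=\sum_{j\ge0}z_j$, with $z_j$ in the span of $\pi(G)$ and
$\|z_j\|_{U_j}<2^{-j}$ for $j\ge1$. Rounding the coefficients of $nz_j$
gives admissible sequences $(g_{j,n})_n$ with
$\pi(g_{j,n})/n\to z_j$. For $j\ge1$, Lemma \ref{word}(b) shows that
$|g_{j,n}|_{U_j}\le2^{-j}n$ for all large $n$. Replace $g_{j,n}$ by $0$
for the remaining $n$ and for $n<j$. Then $g_n=\sum_jg_{j,n}$ is a
finite sum, and its tail over $j\ge i$ has $U_i$-length at most
$2^{1-i}n$. So $(g_n)$ is admissible and $[g_n]=z$.

For each neighbourhood $W$ in $H$ there is $V$ with
$|f(x)-f(y)|_W\le|x-y|_V$ for all $x,y$. By \eqref{dist}, the formula
$\Phi[g_n]=[f(g_n)]$ defines a map $\Phi\colon E_G\to E_H$ with
\begin{equation}\label{lip}
\|\Phi z-\Phi z'\|_W\le\|z-z'\|_V.
\end{equation}
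The same construction applied to $f^{-1}$ gives an inverse of $\Phi$
that satisfies inequalities of the same type.

We now differentiate $\Phi$. Choose a sequence $(\xi_i)$ in $H'$ that
separates the points of $E_H$, and an absolutely summable sequence
$(y_j)$ with dense span in $E_G$. Let $z_*=\sum t_jy_j$, with the $t_j$
independent and uniform in $[0,1]$. By the theorems of Rademacher and
Fubini, almost surely every $\xi_i\Phi$ is differentiable at $z_*$
along every space $\operatorname{span}\{y_1,\dots,y_d\}$. Fix such a
$z_*$. By \eqref{lip} and density, each $\xi_i\Phi$ is G\^ateaux
differentiable there.

The maps $\Phi_t(z)=(\Phi(z_*+tz)-\Phi(z_*))/t$, $t>0$, are bijections
that fix $0$. They and their inverses satisfy the same inequalities as
$\Phi$ and $\Phi^{-1}$. For fixed $z$ the points $\Phi_t(z)$ lie in a
compact set, and each $\xi_i\Phi_t(z)$ converges as $t\to0$. So
$\Phi_t$ converges pointwise to a linear map $D$, which is a
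topological embedding. Given $y\in E_H$, the bounded sequence
$\Phi_{1/n}^{-1}(y)$ has a subsequence converging to some $z$, and
equicontinuity gives $Dz=y$. Thus $D$ is an isomorphism.

It remains to construct $M$. Write $z_*=[x_n]$, and fix
$g_1,\dots,g_d\in G$ and $t>0$. Put $N=\lceil tn\rceil$ and
$x_{n,k}=x_n+\sum k_ig_i$ for $k\in\Z^d$. The mean
\[
M^t\psi=\lim_{\mathcal U}N^{-d}\sum_{k\in\{0,\dots,N-1\}^d}\psi(x_{n,k})
\]
is invariant under $g_1,\dots,g_d$. For $\xi\in H'$ we have
\[
\lim_{\mathcal U}\ \max_{k\in\{0,\dots,N\}^d}
\Bigl|\frac1n\xi f(x_{n,k})
-\xi\Phi\Bigl(z_*+\sum_i\frac{k_i}n\pi g_i\Bigr)\Bigr|=0,
\]
because for any choice $k=k(n)$ the two terms have the same limit
along $\mathcal U$. Moreover, as $t\to0$,
\[
\xi\Phi\Bigl(z_*+\sum_is_i\pi g_i\Bigr)
=\xi\Phi(z_*)+\sum_is_i\,\xi D\pi g_i+o(t)
\]
uniformly for $s\in[0,2t]^d$. The sum that defines
$M^t_x\,\xi(f(x+g_i)-f(x))$ telescopes in $k_i$, and the last two
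formulas show that this mean tends to $\xi D\pi g_i$ as $t\to0$.

Take a weak$^*$ cluster point of $M^t$ as $t\to0$, and then a cluster
point $M$ of the resulting means as $\{g_1,\dots,g_d\}$ increases to
$G$. Then $M$ is invariant, and \eqref{real} gives
$\xi(f_Mg)=\xi D\pi g$ for all $\xi$ and $g$.
\end{proof}

\begin{proposition}\label{abelian}
If $G$ and $H$ are uniformly homeomorphic, they are topologically
isomorphic.
\end{proposition}
\begin{proof}
Let $f\colon G\to H$ be a uniform homeomorphism with $f(0)=0$. Apply
Proposition \ref{cone} to $f$ and to $f^{-1}$. We get homomorphisms
$L=f_M$ and $L'=(f^{-1})_{M'}$, and a linear automorphism $A$ of $E_G$
with $\pi L'L=A\pi$. For $\chi\in\widehat G$, two applications of
Lemma \ref{mean}(a) give
\[
\chi=\chi f^{-1}f\equiv\chi L'f+w_{\chi f^{-1}}\circ f
\equiv\chi L'L+w_{\chi L'f}+w_{\chi f^{-1}}\circ f\pmod1.
\]
So $\chi\circ(L'L-1)$ lifts to
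$\ell_\chi=-w_{\chi L'f}-w_{\chi f^{-1}}\circ f$. When $\chi$ runs over
a polar, the functions $\chi L'f$ and $\chi f^{-1}$ are uniformly
equicontinuous. By Lemma \ref{mean}(c), so are the $\ell_\chi$.

Lemma \ref{lift} now gives a continuous $\ell\colon G\to\Lie(G)$ with
$\ell(0)=0$ and $L'L=1+\exp\circ\,\ell$. The map
$\ell(g+g')-\ell(g)-\ell(g')$ sends the connected space $G\times G$
into $\ker\exp$, so $\ell$ is a homomorphism. It therefore factors
through $\pi$, and
\[
L'L=1+T\pi
\]
for a continuous homomorphism $T\colon E_G\to G$. The map $\pi T$ is
additive and continuous, hence linear. From $(1+\pi T)\pi=A\pi$ we get
$1+\pi T=A$. Multiplying out shows that $1-TA^{-1}\pi$ is a two-sided
inverse of $1+T\pi$. Thus $L'L$ is a topological automorphism of $G$.
By symmetry $LL'$ is one of $H$, and $L$ is a topological isomorphism.
\end{proof}

We can now remove the assumptions on $H$. The proof uses the closure
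of the group of inner automorphisms, as Grosser and Moskowitz
\cite{gm} do for locally compact groups.

\begin{theorem}\label{rigid}
Let $G$ be a connected, complete, metrizable nuclear group. Every SIN
group $H$, not assumed to be Abelian, that is uniformly homeomorphic
to $G$ is topologically isomorphic to $G$.
\end{theorem}
\begin{proof}
Let $f\colon H\to G$ be a uniform homeomorphism with $f(1)=0$. The
group $H$ is connected and Polish, and it has a complete bi-invariant
metric. By Theorem \ref{char} and Proposition \ref{abelian}, it is
enough to prove that $H$ is Abelian. Its centre $Z$ is nuclear by
Theorem \ref{char}, so $\widehat Z$ separates the points of $Z$.

The conjugacy classes of $H$ are precompact. Indeed, given a
neighbourhood $U$ in $G$, take $V$ from Lemma \ref{word} and an
invariant neighbourhood $W$ in $H$ with $f(xW)\subset f(x)+V$ for all
$x$. A conjugacy class lies in some $W^n$. Its image lies in $nV$,
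which is covered by finitely many translates of $U$.

Let $c(h)$ be conjugation by $h$, and let $K$ be the pointwise closure
of $c(H)$. By the Arzel\`a--Ascoli theorem, $K$ is a compact group of
isometric automorphisms of $H$. It is connected and fixes $Z$
pointwise. The homomorphism $c\colon H\to K$ is continuous with kernel
$Z$, and $kc(h)k^{-1}=c(k(h))$, so $c(H)$ is normal in $K$.

Suppose that $K$ is not Abelian. By the structure theorem for compact
connected groups \cite[Theorem 9.24]{hm}, there are a simply connected
compact simple Lie group $S$ and continuous homomorphisms
$i\colon S\to K$ and $q\colon K\to S/Z(S)$ such that $i(S)$ is normal
in $K$ and $qi$ is the quotient map. The commutators $[c(h),i(s)]$ lie
in $c(H)\cap i(S)$, and $q$ does not kill all of them, since $c(H)$ is
dense. So $i^{-1}(c(H))$ is a noncentral normal subgroup of $S$. By van
der Waerden's theorem \cite[Chapter 9]{hm}, the only such abstract
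subgroup is $S$ itself; in particular $S$ is perfect. Hence the Polish
group
\[
P=\{(h,s)\in H\times S:c(h)=i(s)\}
\]
projects onto $S$ with central kernel $Z$, and $P/Z\cong S$ by the
open mapping theorem.

For $\chi\in\widehat Z$, the group
$(P\times\T)/\{(z,-\chi(z)):z\in Z\}$ is a central extension of $S$ by
$\T$. It is a compact Lie group, and it splits because $S$ is
semisimple and simply connected. Thus $\chi$ extends to a continuous
homomorphism $P\to\T$. Let $P_1$ be the intersection of the kernels of
these extensions. It is closed, meets $Z$ trivially and contains the
commutator subgroup of $P$. So $P_1\to S$ is a continuous bijective
homomorphism of Polish groups, and hence a homeomorphism. Its inverse
gives a continuous $\sigma\colon S\to H$ with $c\sigma=i$.

By Lemma \ref{lift}, $f\sigma$ factors through the vector space
$\Lie(G)$, so $\sigma$ is null-homotopic. The same then holds for
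$qc\sigma=qi$. This is impossible, because $qi$ is a finite covering of
closed orientable manifolds and has nonzero degree.

Therefore $K$ is Abelian, and $k(h)h^{-1}\in Z$ for all $k\in K$ and
$h\in H$. For $\chi\in\widehat Z$, the function
$k\mapsto\chi(k(h)h^{-1})$ is a character of $K$ that depends
continuously on $h$. Since $\widehat K$ is discrete and $H$ is
connected, it is trivial for every $h$. As $\chi$ is arbitrary, $K$ is
trivial and $H$ is Abelian.
\end{proof}

If a uniform space carries a group structure with uniformly continuous
operations, its uniformity is both the left and the right uniformity
of that group. This gives the following statement in Enflo's setting.

\begin{corollary}
Every group structure on a nuclear Fr\'echet space $E$ whose operations
are uniformly continuous is topologically isomorphic to the additive
group of $E$. This applies to $C^\infty(S^1)$, to the space of entire
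functions, to the Schwartz space $\mathcal S(\R^d)$ and to
$\R^{\mathbb N}$.
\end{corollary}

\section{On the limits of uniform rigidity}\label{s:lim}

Corollary \ref{ur} has no counterpart for Hilbert space. The quotients
of $\ell_2$ constructed in \cite{exotic} are locally isomorphic to
$\ell_2$, so a uniform embedding of a neighbourhood in $\ell_2$ does
not produce even one nontrivial unitary representation. Nor can uniform
maps be replaced by continuous ones in Theorems \ref{char} and
\ref{rigid}, since $\ell_2$ is homeomorphic to $\R^{\mathbb N}$ by the
Anderson--Kadec theorem.

Theorem \ref{rigid} needs connectedness, because all infinite
metrizable profinite groups are uniformly homeomorphic. It needs the
SIN condition, because the group $\mathbb C\rtimes\R$, with $\R$ acting
by rotations, has a left-invariant metric isometric to that of $\R^3$.
Without nuclearity, both parts of its proof break down. There are
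non-isomorphic uniformly homeomorphic separable Banach spaces
\cite{ribe}, and there is a noncommutative SIN group uniformly
homeomorphic to a Banach space \cite{dou}.

Two questions remain that our arguments do not settle. Theorem
\ref{fifth} is proved only for commutative groups, and Lemma \ref{conv}
depends on commutativity.

\begin{question}
Let a topological group be locally uniformly homeomorphic to a nuclear
Fr\'echet space, with operations that are uniformly continuous near the
identity. Must it be a Lie group?
\end{question}

Condition (5) of Theorem \ref{char} asks for Fourier transforms that
vanish outside $U$, whereas unitary representability asks only for
positive definite functions that are small there.

\begin{question}
Let $G$ be a unitarily representable Abelian Polish group on which
every continuous positive definite function is the Fourier transform
of a tight measure. Must $G$ be nuclear?
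\end{question}

\end{document}
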